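\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ttau}{\tilde{\tilde{\tau}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Change Point Rate\\ in a Dynamic Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the two least-squares estimators that Bhattacharjee, Banerjee and Michailidis proposed for a single change point in a sequence of $n$ stochastic block models on $m$ nodes. The first clusters the nodes at every candidate time, and the second ignores the communities. Their main theorem states that both miss the change by $O_P(\rho/\kappa^2)$ time steps, where $\rho$ is the largest edge probability and $\kappa$ is the Frobenius norm of the change. We derive this rate from one inequality, which bounds the one-step increment of the residual sum of squares by a drift and two martingale differences. For the second estimator this gives the full rate statement, without its sparsity assumption. For the first, the statement is false as printed: its hypotheses admit models in which no estimator is consistent. We prove it under the printed hypotheses and one more, which holds whenever $\log m=o(n^{3/2})$ and is sharp up to a constant. The clustering algorithm has to be analyzed at the true change point only.
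\end{abstract}

\section{Introduction}\label{sec:intro}

A network observed over time may keep one community structure for a while and then switch to another. The usual model for one network with communities is the stochastic block model (SBM) of \citet{HLL}. The simplest model for the switch is a dynamic SBM (DSBM), in which independent networks are drawn from one SBM up to an unknown time and from another afterwards.

Least-squares estimation of a shift in mean has been studied (i) for scalar data, by \citet{Bai94}; (ii) for panel data, by \citet{Bai10} and \citet{BBM17}; and (iii) in high dimensions with plug-in estimates of the means, by \citet{Kaul}. For networks, \citet{WYR}, \citet{EK} and \citet{CMS} analyze procedures built on cumulative sums. Their estimators and assumptions differ from those considered here.

Our subject is the main theorem of \citet{BBM}, henceforth BBM, which gives the rate of convergence of least squares in the DSBM. They state it for an estimator that clusters at every time point (the first theorem of their Section 2.1), and specialize the proof to a 2-step estimator that ignores the communities (their Section 3.1). We know of no other proof for the first estimator.

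This paper makes three contributions. First, we give a one-page martingale argument for least squares over fixed subspaces. It proves the rate of the 2-step estimator at full strength. Second, we show that the theorem for the every time point estimator \emph{is false as printed}, so that no proof of it at full strength exists. Third, we prove that theorem after adding one condition, (A0), which the counterexample shows to be unavoidable up to a constant.

Section \ref{sec:model} contains the model, the main theorem and the counterexample. Section \ref{sec:2step} treats the 2-step estimator. Section \ref{sec:compare} compares the argument with earlier ones and credits its ingredients. Section \ref{sec:conclusion} concludes, and Section \ref{sec:proofs} contains all the proofs.

\section{The model and the every time point estimator}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\ip{\cdot}{\cdot}$ for the matching inner product. The operator norm is $\|\cdot\|_\op$, and $X_{i*}$ is the $i$-th row of $X$. Limits are taken as $m,n\to\infty$, and all model parameters may vary along the sequence.

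Fix $c\in(0,1/2)$, the constant $c^*$ of BBM, and let $\cI$ be the set of integers in $(cn,(1-c)n)$. The change occurs at $k_0\in\cI$, and $\tau=k_0/n$. Let $z$ and $w$ map $\{1,\dots,m\}$ onto $\{1,\dots,K\}$, and let $\Lambda,\Delta\in[0,1]^{K\times K}$ be symmetric. Put
\[
M=(\Lambda_{z(i)z(j)})_{i,j\le m},\qquad N=(\Delta_{w(i)w(j)})_{i,j\le m},\qquad P=M-\diag M,\qquad Q=N-\diag N .
\]
We observe symmetric adjacency matrices $A_1,\dots,A_n$, in which all edges are independent. Their mean is $P$ for $t\le k_0$ and $Q$ for $t>k_0$. Let $\kappa=\|P-Q\|$, let $\rho$ be the largest entry of $\Lambda$ and $\Delta$, and let $\nu$ be the smallest non-zero singular value of $M$ and $N$.

For subspaces $\cU,\cV$ of the symmetric matrices, the residual sum of squares at $k\in\cI$ is
\begin{equation}\label{eq:L}
L(k;\cU,\cV)=\min_{a\in\cU}\sum_{t\le k}\|A_t-a\|^2+\min_{b\in\cV}\sum_{t>k}\|A_t-b\|^2 .
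\end{equation}
Let $\cV_z$ consist of the symmetric matrices that are constant on the blocks defined by $z$. Fitting over $\cV_z$ means taking block averages, diagonal included, as BBM do.

\medskip
\noindent\textbf{Clustering algorithm} (Algorithm I of BBM). Fix $\epsilon\ge0$. Given a symmetric matrix $B$:
\begin{enumerate}
\item Form the $m\times K$ matrix $W$ of its leading orthonormal eigenvectors, that is, those whose eigenvalues are largest in absolute value.
\item Find $K$ centers whose $K$-means cost for the rows of $W$ is within a factor $1+\epsilon$ of the minimum, as in \citet{KSS}.
\item Label each node by a center nearest to its row.
\end{enumerate}
BBM do not spell out Step 3. It is the usual way in which centers define clusters, and our proof uses it. Let $\tilde z_k$ and $\tilde w_k$ be the outputs for the averages of $A_t$ over $t\le k$ and over $t>k$. The every time point estimator is
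\[
\ttau=\frac1n\arg\min_{k\in\cI}\tilde L(k),\qquad \tilde L(k)=L(k;\cV_{\tilde z_k},\cV_{\tilde w_k}).
\]
Ties may be broken arbitrarily. The hypotheses of BBM are the following.

\medskip
\noindent\textbf{SNR-DSBM:} $n\kappa^2/(K^2\rho)\to\infty$.

\noindent\textbf{Sparse-DSBM:} $K^2\rho$ is bounded away from zero.

\noindent\textbf{(NS)} $\Lambda$ and $\Delta$ are invertible.

\noindent\textbf{(A1)} $Km\rho/\nu^2\to0$ and $m\sqrt n\rho/\nu^2=O(1)$.

\medskip
\noindent We add one more.

\medskip
\noindent\textbf{(A0)} $\log m\le c_0\,n\nu^2/(m\rho)$ for all large $n$, where $c_0=10^{-6}c^3$.

\begin{remark}\label{rem:nu}
BBM define $\nu$ through $P$ and $Q$, but compute it from $M$ and $N$ in their examples. We follow the examples. In $P$, a community $u$ with at least two nodes produces the eigenvalue $-\Lambda_{uu}$, so the literal definition would rule out (A1) unless all such $\Lambda_{uu}$ vanish.
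\end{remark}

\subsection{Theoretical properties of $\ttau$}

\begin{theorem}\label{thm:main}\textbf{(Convergence rate of $\ttau$)}
Under SNR-DSBM, Sparse-DSBM, (NS), (A1) and (A0),
\[
n\rho^{-1}\kappa^2(\ttau-\tau)=O_P(1).
\]
\end{theorem}

The proof is in Section \ref{sub:main}. It places no further restriction on $K$, on the community sizes, or on the condition numbers of $\Lambda$ and $\Delta$.

\subsection{On the condition (A0)}

Under (A1), the right side of (A0) is at least a constant times $n^{3/2}$. Thus (A0) holds whenever $\log m=o(n^{3/2})$, and in particular whenever $m$ is polynomial in $n$. For comparison, BBM assume $\log m=o(\sqrt n)$ in their section on adaptive inference. The exponent $3/2$ is exact.

\begin{theorem}\label{thm:lower}\textbf{(Failure without (A0))}
Let $K\ge4$ be even, with $K=o(\sqrt n)$, and let $\log m\ge7n^{3/2}$. For every sequence of estimators $T$ there is a sequence of DSBMs satisfying SNR-DSBM, Sparse-DSBM, (NS) and (A1) for which
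\[
\liminf\ \PP\big(|T-\tau|\ge(1-2c)/4\big)\ge1/2 .
\]
\end{theorem}

The proof is in Section \ref{sub:lower}. Since $n\kappa^2/\rho\to\infty$, the choice $T=\ttau$ contradicts the printed theorem, however the clustering is implemented.

\begin{remark}
The counterexample allows $K$ to be fixed or to diverge. It has $P=M$ and $Q=N$, so it applies under both definitions of $\nu$ in Remark \ref{rem:nu}. For $m=\lceil\exp(7n^{3/2})\rceil$ it satisfies (A0) with $300$ in place of $c_0$. Hence only the constant in (A0) can be improved.
\end{remark}

\section{The 2-step estimator}\label{sec:2step}

The 2-step procedure locates the change before doing any clustering. Its estimator $\hat\tau$ is $1/n$ times a minimizer of \eqref{eq:L} over $\cI$, with $\cU$ and $\cV$ both equal to the space of all symmetric matrices. The matching condition of BBM is

\medskip
\noindent\textbf{SNR-ER:} $n\kappa^2/(m^2\rho)\to\infty$.

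\begin{theorem}\label{thm:2step}\textbf{(Convergence rate of $\hat\tau$)}
Under SNR-ER, $n\rho^{-1}\kappa^2(\hat\tau-\tau)=O_P(1)$.
\end{theorem}

The proof is in Section \ref{sub:2step}. BBM also assume that $m^2\rho$ is bounded away from zero, which is not needed.

\section{Comparison with earlier proofs}\label{sec:compare}

BBM apply the rate theorem for M-estimators of \citet{VW}. To check its conditions they bound the misclassification rate at every candidate time and split the criterion over three time segments. They then expand the means in terms of the overlaps between estimated and true blocks, and bound the variances through fourth cumulants. In their Section 7.3 these moments are conditional on the estimated labels, but are evaluated under the unconditional law of the edges. The labels depend on the edges, so this step is not justified. The panel data theorem of \citet{BBM17}, the closest relative of Theorem \ref{thm:2step}, uses the same rate theorem and assumes fourth moments.

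The present proof makes two changes, which remove all of these computations.

\medskip
\noindent(A) \textbf{Move the split one step at a time.} Transferring one observation across the split changes the criterion by roughly the difference of two squared prediction errors. One prediction uses only the past and the other only the future, so both are independent of the transferred observation. This gives a drift, a forward martingale and a backward martingale, and second moments suffice (Lemma \ref{lem:fixed}). Nothing else is needed for Theorem \ref{thm:2step}.

\medskip
\noindent(B) \textbf{Analyze the clustering at the true change point only.} At a wrong split the algorithm sees a mixture of two models, and we do not ask what it returns. A deterministic inequality shows that no nearby block matrix gains much from the noise by using wrong labels (Lemma \ref{lem:labels}).

\medskip
Several ingredients are known. The prediction errors in (A) are the recursive residuals of \citet{BDE}. The maximal inequality is of the type of \citet{HR}, which \citet{Bai94} used for change points. Lemma \ref{lem:spectral} adapts the leave-one-out method of \citet{AFWZ}, see also \citet{Lei}, and the $K$-means argument of \citet{LR}; we prove the version that we need. Theorem \ref{thm:lower} uses Le Cam's mixture method, as do \citet{WYR}. The fact behind it, that detecting a few changed labels requires a signal of order $\log m$, appears in \citet{GVNS}.

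\section{Concluding Remarks}\label{sec:conclusion}

The rate announced by BBM holds as stated for the 2-step estimator. For the every time point estimator, their hypotheses suffice when $\log m=o(n^{3/2})$ and do not suffice when $\log m\ge7n^{3/2}$. The proof applies to any clustering rule that returns at most $K$ classes and is exact at $k_0$ with probability tending to one. We have not sought the best constant in (A0). We have also not re-examined the results of BBM on the other model parameters or on limit distributions.

\section{Proofs}\label{sec:proofs}

Reversing time exchanges the two sides of the change and preserves $\cI$. We therefore prove one-sided statements and use their \emph{mirror images} freely. Inequalities are claimed for large $n$, and $C$ denotes a positive constant that may change from line to line.

\subsection{The increment inequality and the proof of Theorem \ref{thm:2step}}\label{sub:2step}

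\begin{lemma}\label{lem:fixed}
Let $Z_t=p+\xi_t$ for $t\le k_0$ and $Z_t=q+\xi_t$ for $t>k_0$ be independent vectors in a Euclidean space, identically distributed on each side of $k_0$. Assume $\EE\xi_t=0$ and $\EE\ip{\xi_t}{x}^2\le\sigma^2\|x\|^2$ for all $x$. Let $L(k)$ be the criterion \eqref{eq:L} for these data and for non-random subspaces $\cU,\cV$ of dimension at most $d$. Let $D$ be a non-random vector with
\begin{equation}\label{eq:hyp}
\sigma\sqrt{d/n}+\dist(p,\cU)+\dist(q,\cV)+\|q-p-D\|=o(\|D\|),
\end{equation}
and write $D=D^\parallel+D^\perp$ with $D^\parallel\in\cU$ and $D^\perp\perp\cU$. If $h_0\|D\|^2/\sigma^2\to\infty$, then uniformly over $h\ge h_0$ with $k_0+h\in\cI$,
\begin{equation}\label{eq:growth}
\frac{L(k_0+h)-L(k_0)}{h}\ge\|D^\perp\|^2+c^2\|D^\parallel\|^2-o_P(\|D\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_\cU,\Pi_\cV$ be the orthogonal projections. The minimizers in $L(t)$ are
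\[
a_t=\frac1t\sum_{s\le t}\Pi_\cU Z_s,\qquad b_t=\frac1{n-t}\sum_{s>t}\Pi_\cV Z_s .
\]
For $t\in\cI$ with $t>k_0$, put $\alpha_t=q-a_{t-1}$ and $\beta_t=q-b_t$. Then $Z_t-a_t=(I-\Pi_\cU/t)(\xi_t+\alpha_t)$ and $Z_t-b_t=\xi_t+\beta_t$. Using $(a_t,b_t)$ as a candidate in $L(t-1)$ gives
\begin{align}
L(t)-L(t-1)&\ge\|Z_t-a_t\|^2-\|Z_t-b_t\|^2\notag\\
&\ge\Big(1-\frac4t\Big)\|\alpha_t\|^2-\|\beta_t\|^2+2\ip{\xi_t}{\alpha_t}-2\ip{\xi_t}{\beta_t}-\frac4t\|\Pi_\cU\xi_t\|^2 .\label{eq:step}
\end{align}
We average this over $k_0<t\le k_0+h$.

\emph{The drift.} Both $\EE\|\Pi_\cU\xi_s\|^2$ and $\EE\|\Pi_\cV\xi_s\|^2$ are at most $d\sigma^2$. By Doob's inequality,
\[
\EE\max_t\|\alpha_t-\EE\alpha_t\|^2+\EE\max_t\|\beta_t-\EE\beta_t\|^2\le\frac{8nd\sigma^2}{(cn)^2}=o(\|D\|^2).
\]
By \eqref{eq:hyp}, up to uniform errors of norm $o(\|D\|)$, we have $\EE\beta_t=0$ and $\EE\alpha_t=D^\perp+\frac{k_0}{t-1}D^\parallel$. Here $c\le k_0/(t-1)\le1$. So the first two terms of \eqref{eq:step} together are at least the right side of \eqref{eq:growth}, uniformly in $t$.

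\emph{The martingales.} The vector $\alpha_t$ depends only on times before $t$, and $\beta_t$ only on times after $t$. Thus $\ip{\xi_t}{\alpha_t}$ are martingale differences in forward time, and $\ip{\xi_t}{\beta_t}$ in backward time. Their variances are at most $2\sigma^2\|D\|^2$. Let $S_h$ be the sum of either sequence over $k_0<t\le k_0+h$. Doob's inequality, applied to $S_l-S_h$ in the backward case, gives $\EE\max_{h\le l}S_h^2\le Cl\sigma^2\|D\|^2$. Summing over the ranges $2^jh_0\le h<2^{j+1}h_0$,
\[
\EE\max_{h\ge h_0}\frac{S_h^2}{h^2}\le\sum_{j\ge0}\frac{C\sigma^2\|D\|^2}{2^jh_0}=o(\|D\|^4).
\]

\emph{The last term.} The running averages of the i.i.d.\ variables $\|\Pi_\cU\xi_t\|^2$, $t>k_0$, form a non-negative backward martingale. Their maximum is therefore $O_P(d\sigma^2)$. As $t>cn$, this term contributes $O_P(d\sigma^2/n)=o_P(\|D\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2step}]
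For symmetric $X$,
\begin{equation}\label{eq:var}
\operatorname{Var}\ip{A_t}{X}\le4\rho\sum_{i<j}X_{ij}^2\le2\rho\|X\|^2 .
\end{equation}
Apply Lemma \ref{lem:fixed} with $Z_t=A_t$, $\sigma^2=2\rho$, $d=m^2$ and $D=Q-P$, so that \eqref{eq:hyp} is SNR-ER. Let $R_n\to\infty$ and $h_0=R_n\rho/\kappa^2$. By \eqref{eq:growth} and its mirror image, with probability tending to one, $L(k)>L(k_0)$ whenever $|k-k_0|\ge h_0$. Hence $\PP(n\rho^{-1}\kappa^2|\hat\tau-\tau|\ge R_n)\to0$. This holds for every $R_n\to\infty$, which is the assertion.
\end{proof}

\subsection{Lemmas on the community labels}\label{sub:lemmas}

We use Weyl's inequality and three published facts.
\begin{itemize}
\item[(F1)] Let $A$ be the adjacency matrix of a graph on $m$ nodes with independent edges of probability at most $\rho$, where $m\rho\ge\log m$. Then $\PP(\|A-\EE A\|_\op>C\sqrt{m\rho})\le m^{-3}$ for an absolute constant $C$ \citep[Theorem 5.2]{LR}.
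\item[(F2)] A sum of independent centered variables, each bounded by $b$ in absolute value and with total variance at most $v$, exceeds $x>0$ with probability at most $\exp\{-x^2/(2v+2bx/3)\}$. This is Bernstein's inequality \citep[Section 2.8]{Ver}.
\item[(F3)] There is a set $\mathcal N$ of at most $5^K$ unit vectors such that $\|x\|\le2\max_{y\in\mathcal N}\ip xy$ for all $x\in\mathbb R^K$ \citep[Sections 4.2 and 4.4]{Ver}.
\end{itemize}

Assume the hypotheses of Theorem \ref{thm:main}. Put $\delta=c/100$ and $g=\nu^2/(m\rho)$. Then (A1) and (A0) read
\[
K=o(g),\qquad n=O(g^2),\qquad \log m\le c\delta^2ng/100 .
\]
Let $1_u$ and $s_u$ be the indicator vector and the size of community $u$ of $z$. Let $s$ be the smallest community size in $z$ and $w$. Let $H$ project onto the span of the $1_u$, so that $X\mapsto HXH$ is the projection onto $\cV_z$. By (NS), $\|Mx\|\ge\nu\|Hx\|$ for all $x$. Taking $x=1_u$ gives $\nu^2\le ms_u\rho^2$, and likewise for $w$. Therefore
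\begin{equation}\label{eq:size}
g\le\rho s\le\rho m/K .
\end{equation}
In particular $s\to\infty$ and $n=O(m^2)$. Also $m\rho\ge K^2$, so $(m\rho)^2\ge mK^2\rho$, and Sparse-DSBM gives $m\rho\ge\log m$.

Put $r_u=1/(3\sqrt{s_u})$. Suppose that a matrix $G$ satisfies $HG=G$ and $\|G^\top x\|\ge\frac\theta2\|Hx\|$ for all $x$. Its rows take a common value $G_{[u]}$ on community $u$, and the choice $x=1_u/s_u-1_v/s_v$ gives
\begin{equation}\label{eq:sep}
\|G_{[u]}-G_{[v]}\|\ge\tfrac\theta2\sqrt{1/s_u+1/s_v}\ge\theta(r_u+r_v)\qquad(u\ne v).
\end{equation}

Let $M_t=M$ for $t\le k_0$ and $M_t=N$ for $t>k_0$. Put $E^k=k^{-1}\sum_{t\le k}(A_t-M_t)$. Let $E^{(i)}$ be $E^{k_0}$ with row and column $i$ set to zero, and let $W^{(i)}$ hold the $K$ leading eigenvectors of $M+E^{(i)}$, chosen by a fixed rule. Finally, write $\mu(W)=\max\{1,\sqrt s\max_j\|W_{j*}\|\}$.

\begin{lemma}\label{lem:noise}
With probability tending to one, for all $t\le n$, $i\le m$ and $k\in\cI$,
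\[
\text{\rm(a) }\|A_t-M_t\|_\op\le C\sqrt{m\rho},\qquad
\text{\rm(b) }\|E^k_{i*}H\|\le\frac{\delta\nu}{\sqrt m},\qquad
\text{\rm(c) }\|E^{k_0}_{i*}W^{(i)}\|\le\frac{\delta\nu}{\sqrt m}\,\mu(W^{(i)}).
\]
\end{lemma}

\begin{proof}
Part (a) follows from (F1), since $n=O(m^2)$ and $\|\diag M_t\|_\op\le\rho$.

Fix an $m\times K$ matrix $W$ with orthonormal columns, and put $\mu=\mu(W)$. For $y\in\mathcal N$, the unit vector $Wy$ has entries at most $\mu\sqrt{\rho/g}$ in absolute value, by \eqref{eq:size}. Apply (F2) to $\sum_{t\le k}(A_t-\EE A_t)_{i*}Wy$ with $v=k\rho$, $b=\mu\sqrt{\rho/g}$ and $x=k\delta\mu\sqrt{g\rho}/3$. The resulting probability is at most $\exp(-k\delta^2g/20)$. The diagonal of $E^k$ contributes at most $\rho\le\delta\sqrt{g\rho}/3$ to $\|E^k_{i*}W\|$. Since $\sqrt{g\rho}=\nu/\sqrt m$, (F3) yields
\[
\PP\big(\|E^k_{i*}W\|>\delta\mu\nu/\sqrt m\big)\le5^K\exp(-c\delta^2ng/20).
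\]
For (b), let $W$ have the columns $1_u/\sqrt{s_u}$, so that $\mu=1$. For (c), condition on $W^{(i)}$, which is independent of the edges at node $i$. There are $O(mn)=O(m^3)$ events in all, so (A0) and $K=o(g)$ make the union bound tend to zero.
\end{proof}

Let $\Omega$ be the event on which (a)--(c) and their mirror images hold. On $\Omega$, part (a) and (A1) give, uniformly in $t$ and $k$,
\begin{equation}\label{eq:small}
\sqrt K\,\|A_t-M_t\|_\op=o(\nu),\qquad \sqrt K\,\|E^k\|_\op=o(\nu).
\end{equation}

\begin{lemma}\label{lem:spectral}
On $\Omega$, $\tilde z_{k_0}=z$ and $\tilde w_{k_0}=w$, up to renaming the labels.
\end{lemma}

\begin{proof}
We treat $z$. Put $E=E^{k_0}$, so that the algorithm is applied to $M+E$, and write $(M+E)W=W\Theta$. By Weyl's inequality, $\|\Theta^{-1}\|_\op\le(\nu-\|E\|_\op)^{-1}\le2/\nu$. The matrix $G=MW\Theta^{-1}$ satisfies $HG=G$ and $W-G=EW\Theta^{-1}$. By \eqref{eq:small}, $\|W-G\|=o(1)$, so the $K$ singular values of $G$ lie in $[1/2,2]$. Hence \eqref{eq:sep} holds with $\theta=1$, and $\|G_{[u]}\|\le2/\sqrt{s_u}$. Put $\omega=\max_i\sqrt{s_{z(i)}}\,\|E_{i*}W\|/\nu$. For a node $i$ in community $u$,
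\begin{equation}\label{eq:rows}
\|W_{i*}-G_{[u]}\|\le2\omega/\sqrt{s_u},\qquad\|W_{i*}\|\le2(1+\omega)/\sqrt{s_u}.
\end{equation}

To bound $\omega$, fix such a node. Let $R=I-W^{(i)}W^{(i)\top}$ and
\[
\gamma=\|RW\|_\op=\|WW^\top-W^{(i)}W^{(i)\top}\|_\op .
\]
Since $R$ commutes with $M+E^{(i)}$, we have $RW\Theta=R(M+E^{(i)})RW+R(E-E^{(i)})W$. Weyl's inequality gives $\|R(M+E^{(i)})\|_\op\le\|E^{(i)}\|_\op\le\|E\|_\op\le\nu/4$. Therefore
\[
\gamma\le\frac2\nu\|(E-E^{(i)})W\|_\op\le\frac2\nu\big(\|E_{i*}W\|+\|E\|_\op\|W_{i*}\|\big)\le\frac{3(1+\omega)}{\sqrt{s_u}} .
\]
As $\|W^{(i)}_{j*}\|\le\|W_{j*}\|+\gamma$ for every $j$, it follows that $\mu(W^{(i)})\le5(1+\omega)$. Now (c) gives
\[
\|E_{i*}W\|\le\|E_{i*}W^{(i)}\|+\gamma\|E\|_\op\le(5\delta+o(1))(1+\omega)\,\nu/\sqrt{s_u}.
\]
Maximizing over $i$ gives $\omega\le(5\delta+o(1))(1+\omega)$. As $\delta<1/200$, we get $\omega\le6\delta$. By \eqref{eq:rows}, $W_{i*}$ is within $r_u/4$ of $G_{[u]}$.

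It remains to run $K$-means. The centers $G_{[1]},\dots,G_{[K]}$ have cost at most $\|W-G\|^2=o(1)$. So the matrix $\hat G$, whose $i$-th row is the center assigned to node $i$, satisfies $\|\hat G-G\|=o(1)$. Averaging over community $u$, some center $y_u$ is within $r_u/4$ of $G_{[u]}$. By \eqref{eq:sep} the $y_u$ are distinct, so they are all $K$ centers. For $z(i)=u\ne v$,
\[
\|W_{i*}-y_u\|\le r_u/2<\tfrac34(r_u+r_v)\le\|W_{i*}-y_v\| .
\]
Thus node $i$ is assigned to $y_u$.
\end{proof}

The next lemma is deterministic. Its bound is quadratic in $Y$, so the noise cannot offset the cost of wrong labels.

\begin{lemma}\label{lem:labels}
Let $E$ be symmetric, with $\|E\|_\op\le\delta\nu$ and $\max_i\|E_{i*}H\|\le\delta\nu/\sqrt m$. Let $X$ be symmetric, with at most $K$ distinct rows and $\|X-M\|\le\nu/4$. Then $Y=X-HXH$ satisfies $|\ip EY|\le7\delta\|Y\|^2$.
\end{lemma}

\begin{proof}
Put $G=HXH$ and $F=(I-H)XH$. Then $\|F\|\le\nu/4$, and $\|Gx\|\ge\frac\nu2\|Hx\|$ for all $x$. Since $\operatorname{rank}X\le K=\operatorname{rank}G$, the Schur complement of $G$ in $X$ vanishes. With $G^+$ the pseudo-inverse, this means
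\[
Y=F+F^\top+FG^+F^\top .
\]
The three terms are orthogonal, so $\|Y\|^2\ge2\|F\|^2$. Also $|\ip E{FG^+F^\top}|\le2\delta\|F\|^2$. It therefore suffices to show that $|\ip EF|\le6\delta\|F\|^2$.

Call node $i$ \emph{good} if $\|F_{i*}\|<\nu r_{z(i)}$, and \emph{bad} otherwise. Every community contains a good node, because $\|F\|<\nu/3$. By \eqref{eq:sep} with $\theta=\nu$, good nodes in different communities have different rows in $XH=G+F$. This matrix has at most $K$ distinct rows. Hence the good nodes of one community share a row of $XH$, and so share a row of $F$. Since $HF=0$, the rows of $F$ sum to zero over each community. Consequently $\sum_{\rm good}\|F_{i*}\|\le\sum_{\rm bad}\|F_{i*}\|$. A bad row has norm at least $\nu/(3\sqrt m)$, so
\[
|\ip EF|=|\ip{EH}F|\le\frac{2\delta\nu}{\sqrt m}\sum_{\rm bad}\|F_{i*}\|\le6\delta\|F\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

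Let $L(k)=L(k;\cV_z,\cV_w)$, $D=N-M$ and $D^\perp=D-HDH$. Note that $\|D\|\ge\kappa$. Let $R_n\to\infty$ and $h_0=R_n\rho/\kappa^2$.

\medskip
\noindent\textbf{Step 1: $L$ satisfies \eqref{eq:growth} and its mirror image.} Only the missing diagonal needs care. Let $\Pi$ project onto $\cV_z+\cV_w$. Replacing $A_t$ by $Z_t=\Pi A_t$ changes $L(k)$ by an amount that does not depend on $k$. The new means are $p=M-\Pi\diag M$ and $q=N-\Pi\diag N$. By \eqref{eq:var} we may take $\sigma^2=2\rho$ and $d=K^2$. SNR-DSBM then controls the first term of \eqref{eq:hyp}. For the other terms there are two cases.

If $z$ and $w$ define the same partition, both distances vanish, and $\|q-p-D\|=\|\Pi\diag D\|\le\|D\|/s=o(\|D\|)$.

Otherwise some nodes $i,j$ are together in one partition, say $z$, and apart in the other. With $e_i$ the coordinate vectors, $\|D(e_i-e_j)\|=\|N(e_i-e_j)\|\ge\nu\sqrt{2/m}$. Hence $\|D\|\ge\nu/\sqrt m=\sqrt{g\rho}$. Matrices in $\cV_z+\cV_w$ have rank at most $2K$, so $\|\Pi\diag M\|$ and $\|\Pi\diag N\|$ are at most $\sqrt{2K}\rho=o(\|D\|)$. In both cases Lemma \ref{lem:fixed} applies.

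\medskip
\noindent\textbf{Step 2: the fitted matrices are close to $M$ and $N$.} Work on $\Omega$ and let $k=n\ttau$. Let $X,X'$ be the two fitted matrices in $\tilde L(k)$. Put $\hat M_t=X$ for $t\le k$ and $\hat M_t=X'$ for $t>k$. By Lemma \ref{lem:spectral},
\begin{equation}\label{eq:basic}
\sum_t\|A_t-\hat M_t\|^2=\tilde L(k)\le\tilde L(k_0)=L(k_0)\le\sum_t\|A_t-M_t\|^2 .
\end{equation}
Each $\hat M_t-M_t$ has rank at most $2K$. Expanding the squares and using \eqref{eq:small},
\[
\sum_t\|\hat M_t-M_t\|^2\le2\sum_t\ip{A_t-M_t}{\hat M_t-M_t}\le o(\nu)\sum_t\|\hat M_t-M_t\| .
\]
By the Cauchy--Schwarz inequality, the left side is $o(n\nu^2)$. At least $cn$ of its terms equal $\|X-M\|^2$, and at least $cn$ equal $\|X'-N\|^2$. Both norms are therefore $o(\nu)$. So Lemma \ref{lem:labels} applies to $X$ and $E^k$, and its mirror image applies to $X'$.

\medskip
\noindent\textbf{Step 3: replace the fitted labels by the true ones.} By symmetry, suppose $k=k_0+h$ with $h>0$. Then $\sum_{t\le k}A_t=kM+hD+kE^k$. The matrix $Y=X-HXH$ is orthogonal to $\cV_z$, so
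\begin{align*}
\sum_{t\le k}\big(\|A_t-X\|^2-\|A_t-HXH\|^2\big)
&=k\|Y\|^2-2k\ip{E^k}Y-2h\ip{D^\perp}Y\\
&\ge k(1-14\delta)\|Y\|^2-2h\|D^\perp\|\,\|Y\|\\
&\ge-\frac{h^2\|D^\perp\|^2}{k(1-14\delta)}\ \ge\ -(1-c^2)\,h\|D^\perp\|^2 .
\end{align*}
The last inequality uses $h/k\le1-c$ and $(1+c)(1-14\delta)\ge1$. For $t>k$ we have $M_t=N$, so the same computation for $X'$ and $\cV_w$ has no term in $D$ and gives the lower bound $0$. The projections of $X$ and $X'$ are candidates in $L(k)$. Hence
\[
\tilde L(k)\ge L(k)-(1-c^2)\,h\|D^\perp\|^2 .
\]
If $h\ge h_0$, then \eqref{eq:basic} and Step 1 give
\[
0\ge\tilde L(k)-L(k_0)\ge h\,\big(c^2-o_P(1)\big)\|D\|^2 ,
\]
which has probability tending to zero. Since $\PP(\Omega)\to1$, we conclude that $\PP(n\rho^{-1}\kappa^2|\ttau-\tau|\ge R_n)\to0$ for every $R_n\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sub:lower}

We move a single node, which the estimator cannot find. Write $K=2l$ and $a=(\sqrt n/m)^{1/2}$. Let $\Gamma_0=\diag(a,a,\frac14,\dots,\frac14)$ be of order $l$, let $J$ be the $l\times l$ matrix of ones, and put
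\[
\Gamma=\Gamma_0+\tfrac14J,\qquad \Lambda=\Delta=\begin{pmatrix}0&\Gamma\\ \Gamma&0\end{pmatrix}.
\]
Choose $z$ so that communities $1,2,l+1,l+2$ have at least $m/8$ nodes each, and the others at least $m/(4K)$. For a node $i$ in community $1$, let $\PP_i$ be the DSBM in which $w$ is obtained from $z$ by moving $i$ to community $2$. Let $\PP_0$ be the law under which $z$ is kept at all times.

\emph{The hypotheses hold under each $\PP_i$.} The matrix $\Gamma$ is positive definite and $1/4\le\rho\le1/2$, which gives (NS) and Sparse-DSBM. Let $S_1,S_2$ be the diagonal matrices of the first $l$ and the last $l$ community sizes, under either $z$ or $w$. The non-zero singular values of $M$, or of $N$, are those of
\[
S_1^{1/2}\Gamma S_2^{1/2}=(S_1\Gamma_0)^{1/2}\big(\Gamma_0^{-1/2}\Gamma\Gamma_0^{-1/2}\big)(\Gamma_0S_2)^{1/2}.
\]
The middle factor has eigenvalues at least $1$. Since $aK\to0$, the diagonal entries of $S_1\Gamma_0$ and $\Gamma_0S_2$ are at least $am/9$. Thus $\nu\ge am/9$ and $\nu^2/(m\rho)\ge\sqrt n/41$, which gives (A1). The move affects exactly the edges from $i$ to communities $l+1$ and $l+2$, and changes each of their probabilities by $a$. So $\kappa^2\ge a^2m/2=\sqrt n/2$, which gives SNR-DSBM.

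\emph{The change cannot be located.} Take two points of $\cI$ at distance at least $(1-2c)n/2$. For one of them, which we call $k_0$, the event $\mathcal B=\{|T-k_0/n|\ge(1-2c)/4\}$ has $\PP_0(\mathcal B)\ge1/2$. Place the change at $k_0$, and let $\ell_i=d\PP_i/d\PP_0$. Under $\PP_0$, this ratio is a product of at most $mn$ independent factors. Each has mean $1$ and second moment $1+a^2/(\pi(1-\pi))\le e^{6a^2}$, where $\pi\in\{\frac14,\frac14+a\}$. Different nodes $i$ affect disjoint sets of edges, so the $\ell_i$ are independent. Their average $\bar\ell$ over community $1$ therefore satisfies
\[
\EE_0(\bar\ell-1)^2\le\frac8m\,e^{6a^2mn}=\frac8m\,e^{6n^{3/2}}\le8e^{-n^{3/2}}\to0 .
\]
Hence $\max_i\PP_i(\mathcal B)\ge\EE_0(\bar\ell\,1_{\mathcal B})\ge1/2-o(1)$. A maximizing $i$ gives the required model. \qed

\end{document}
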